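\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Baryon Asymmetry without Truncation -- the Limit of the Moment Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The baryon asymmetry generated at an electroweak bubble wall is usually computed by expanding the semiclassical Boltzmann equation in $n$ velocity moments. Numerical studies with up to $n=50$ left open whether this expansion converges. They found stable results only for wall widths $L_wT\gtrsim50$, far above those reached in the CP-violating 2-Higgs-Doublet Model (C2HDM). We answer the convergence question for the truncation schemes in use, at linear order in the CP-violating source. In the standard benchmark model, the chemical potentials do not converge to the solution of the Boltzmann equation, for any wall velocity, wall width or truncation constant. The same holds in every network in which a massless species acquires a chemical potential. In a solvable model, the baryon asymmetry itself converges to a wrong value, which for thin walls is further from the correct one than the two-moment result. We then replace the expansion by an exact integral equation in one variable, which needs neither truncation nor factorization. We prove that it has a unique solution for every wall velocity and transition strength, apart from at most isolated values of the wall width, and give an approximation scheme that converges to its baryon asymmetry. The condition $L_wT\gtrsim50$ is not needed.
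\end{abstract}

\tableofcontents

\section{Introduction}
The Universe contains about $8.7\cdot10^{-11}$ baryons per unit of entropy and almost no antibaryons \cite{Planck}. Electroweak baryogenesis \cite{KRS} explains this baryon asymmetry of the Universe (BAU) by realizing the Sakharov conditions \cite{Sakharov} at a first-order phase transition. A bubble wall of width $L_w$ and velocity $v_w$ exerts a CP-violating force on the plasma. The resulting chiral asymmetry spreads ahead of the wall, where weak sphalerons turn part of it into baryon number.

In the WKB approach, this transport obeys a Boltzmann equation \cite{CJK}.\footnote{For a recent field-theoretical derivation, see \cite{EMT}.} It was long solved with two velocity moments \cite{FH,CK}. Kainulainen and Venkatesan \cite{KV} extended the method to $n$ moments. They observed oscillating modes, a dependence on the truncation, and a preference for the sequence $n=2,6,10,\dots$. Their equations have been implemented in \texttt{BARYONET} \cite{Barni} and, by M\"uhlleitner, Plotnikov, Santos and Viana \cite{MPSV}, in \texttt{BSMPT}.\footnote{A different expansion, which generalizes the fluid ansatz, is used in \cite{DHK}. Our negative result does not concern it.} Reference~\cite{MPSV} contains the most detailed uncertainty analysis that we know of. It finds that the BAU still drifts at $n=50$ and that stability requires $L_wT\gtrsim50$, whereas all its C2HDM points have $L_wT<7$. It attributes this requirement to the WKB ansatz and leaves the limit $n\to\infty$ open.

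The goal of this work is to determine that limit and to compute the BAU without it. Our results are:
\begin{itemize}
\item[$\diamond$] A closed form of the $n$ moment equations of a massless species, for every linear truncation.
\item[$\diamond$] A proof that, in the truncation schemes in use, the chemical potentials do not converge to those of the Boltzmann equation (Theorem~\ref{th:nogo}). It covers the coupled network with a $z$-dependent top mass.
\item[$\diamond$] An exact integral equation for the chemical potentials, with a proof of solvability that extends to thin walls and strong transitions (Theorem~\ref{th:exact}), and a convergent scheme for the BAU.
\item[$\diamond$] The BAU for all $n=2,6,10,\dots$ and for $n\to\infty$ in a single-species model.
\end{itemize}

Several of our tools are known from other problems. The integral form of a transport equation and the Legendre closure are classical \cite{CZ}. De Curtis et al.\ \cite{DeCurtis} integrated the Boltzmann equation along trajectories through a bubble wall to obtain the CP-even friction numerically, and a spectral method for the friction was given in \cite{LC}. The finite radius of convergence of gradient expansions in relaxation-time models is studied in \cite{Heller}. To our knowledge, neither the limit of the baryogenesis moment equations nor the solvability of the untruncated network has been established before. All results below are analytic.

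The paper is organized as follows. Section~\ref{sec:models} introduces the models and Sec.~\ref{sec:transport} the transport equations. In Sec.~\ref{sec:moments} we take the limit of the moment expansion. Section~\ref{sec:bau} presents the calculation without truncation. We solve the single-species model in Sec.~\ref{sec:single} and conclude in Sec.~\ref{sec:concl}. Appendix~\ref{app:proof} contains the proof of Theorem~\ref{th:exact} and App.~\ref{app:kernel} the integral kernel.

\section{Investigated Models}\label{sec:models}
We work in the wall frame, with the symmetric phase at $z>0$, and set $T=1$.

\subsection{Benchmark Model}
The benchmark model of \cite{KV,MPSV} follows the species $t_L$, $b_L$, $t_R$ and $h$. The bottom quark and the Higgs boson are massless. The top mass $m_t(z)$ and its phase $\theta(z)$ are built from kink profiles $1\pm\tanh(z/L_w)$. Each reaction $r$ in Tab.~\ref{tab:reactions} has a rate $\Gamma_r(z)\ge0$ and drives a combination $\Delta_r$ of chemical potentials to zero. The collision term of species $i$ is
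\begin{equation}
g_i\,\bar{\mathcal C}^i=\sum_r\Gamma_r\,\Delta_r\,\frac{\partial\Delta_r}{\partial\mu_i}\equiv(\Gamma\mu)_i\;,\label{eq:Gamma}
\end{equation}
with weights $g_{t_L}=g_{b_L}=g_{t_R}=1$ and $g_h=2/3$.\footnote{The sign of $\mu_h$ printed in the $t_R$ equation of \cite{MPSV} differs from Eq.~\eqref{eq:Gamma}, where it is fixed by quark number conservation. Theorem~\ref{th:nogo} holds for both signs.} The nine light chiral quarks have chemical potentials $\pm\mu_q$. They form one more massless species, with $g_q=9$. The matrix $\Gamma$ is then symmetric and positive semidefinite.

References~\cite{CK,MPSV} instead eliminate the light quarks by assuming that the baryon density vanishes locally,
\begin{equation}
\mu_q=D_0^t(\mu_{t_L}+\mu_{t_R})+D_0^b\,\mu_{b_L}\;,\label{eq:elim}
\end{equation}
where $D_0^i$ is the susceptibility in units of that of a massless fermion. Section~\ref{sec:moments} applies with or without this approximation. In Sec.~\ref{sec:bau} we do not make it.

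\begin{table}[h]
\centering
\begin{tabular}{lll}\toprule
Reaction & $\Delta_r$ & $\Gamma_r$\\\midrule
Yukawa & $\mu_{t_L}-\mu_{t_R}+\mu_h$ and $\mu_{b_L}-\mu_{t_R}+\mu_h$ & $\hat\Gamma_y$\\
Helicity flip & $\mu_{t_L}-\mu_{t_R}$ & $2\hat\Gamma_m$\\
$W$ scattering & $\mu_{t_L}-\mu_{b_L}$ & $\hat\Gamma_W$\\
Higgs damping & $\mu_h$ & $\frac23\hat\Gamma_h$\\
Strong sphaleron & $\mu_{t_L}+\mu_{b_L}-\mu_{t_R}+9\mu_q$ & $\hat\Gamma_{ss}$\\\bottomrule
\end{tabular}
\caption{The collision network, with the rates named as in \cite{MPSV}, where it is also used for the C2HDM.}\label{tab:reactions}
\end{table}

\subsection{Single-Species Model}
To follow the BAU itself as a function of $n$, we also consider a single fermion whose chemical potential is damped at a constant rate. We work at leading order in $v_w$ and keep the mass only in the prefactor $(m^2\theta')'$ of the CP-violating source.

\section{Transport Equations}\label{sec:transport}
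Let $E=\sqrt{\mathbf p^2+m^2}$, $E_z=\sqrt{p_z^2+m^2}$, $v=p_z/E$ and $\gamma_w=(1-v_w^2)^{-1/2}$, with $0<v_w<1$. The equilibrium distribution $f_{0w}$ is the Fermi-Dirac or Bose-Einstein function of $\gamma_w(E+v_wp_z)$. We define
\begin{equation}
w_i=-\frac{3g_i}{2\pi^3\gamma_w}f'_{0w}>0\;,\qquad\chi_i=\int\dd^3p\;w_i=g_iD_0^i\;.
\end{equation}
Since $(v+v_w)w_i$ is a total derivative with respect to $p_z$,
\begin{equation}
\int\dd^3p\;v\,w_i=-v_w\chi_i\;.\label{eq:drift}
\end{equation}

Let $F_i$ be the CP-odd perturbation $-\mu_if'_{0w}+\delta f_i$, multiplied by $3g_i/(2\pi^3\gamma_w)$. The Boltzmann equation behind the moment expansion is \cite{KV}
\begin{equation}
\mathcal LF_i+\nu_i(F_i-w_i\mu_i)+\frac{w_i}{\chi_i}(\Gamma\mu)_i=S_i\;,\qquad\mathcal L=v\,\partial_z-\frac{(m_i^2)'}{2E}\,\partial_{p_z}\;,\label{eq:BE}
\end{equation}
with
\begin{equation}
\mu_i=(PF)_i\equiv\frac1{\chi_i}\int\dd^3p\;F_i\;.
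\end{equation}
The relaxation rate is $\nu_i=\kappa^i\hat\Gamma^i_{\rm tot}$ in the notation of \cite{MPSV}. For a fermion of helicity $h$, the source is
\begin{equation}
S=v_w\gamma_w\,\frac{h\,p_z}{|\mathbf p|E_z^2}\left[\frac{(m^2\theta')'}{2}\,w-\frac{(m^2)'m^2\theta'}{4E^2}\,(w-\gamma_wEw')\right],\label{eq:source}
\end{equation}
where $w'$ is the derivative of $w$ with respect to its argument. Bosons and massless fermions have no source.

In the reaction term, Refs.~\cite{KV,MPSV} use the momentum shape $f_{0w}$ in place of $w_i$. The two shapes coincide for Maxwell-Boltzmann statistics, for which this term was derived in \cite{KV}. For massless species they have the same velocity moments for any statistics, so Sec.~\ref{sec:moments} holds for both.

We make the following assumptions, which the benchmark model satisfies:
\begin{itemize}
\item[$\diamond$] The masses $m_i(z)\ge0$ are bounded and twice continuously differentiable. The $m_i'$ are integrable and tend to zero at infinity. Boson masses are constant.
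\item[$\diamond$] The rates $\nu_i(z)$ and $\Gamma(z)$ are bounded, and $\nu_i(z)\ge\nu_->0$.
\end{itemize}

The plasma far ahead of the wall is unperturbed. We impose this by requiring that, for some $0<\alpha<\nu_-$, a solution has finite norm
\begin{equation}
\|F\|^2=\sum_i\int\dd z\,e^{2\alpha z}\int\dd^3p\,\frac{F_i^2}{w_i}\;,\qquad\|\mu\|^2=\sum_i\int\dd z\,e^{2\alpha z}\chi_i\,\mu_i^2\;.\label{eq:norm}
\end{equation}
Note that $\|w\mu\|=\|\mu\|$ and $\|PF\|\le\|F\|$. For the kink profile, $|S|\le C(1+E)\,w\,m^2/E_z^2$. Hence $\int\dd^3p\,S^2/w=\mathcal O(m(z))$, and $\|S\|$ is finite for $\alpha<1/L_w$. Throughout, $C$ denotes a finite constant whose value may change.

\section{Moment Expansion}\label{sec:moments}
Our argument uses only the equations of one massless species, whose relaxation rate $\nu$ is constant. We drop its index. Integrating $w$ or $f_{0w}$ over $|\mathbf p|$ at fixed $v$ gives the normalized velocity distribution
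\begin{equation}
\rho(v)=\frac{(1-v_w^2)^2}{2(1+v_wv)^3}\;,\qquad-1\le v\le1\;.
\end{equation}
We write $2\pi\int\dd p\,p^2F=\chi\rho\,\psi(z,v)$. Equation~\eqref{eq:BE} becomes
\begin{equation}
v\,\partial_z\psi+\nu(\psi-\mu)+c=s\;,\qquad\mu=\int\dd v\,\rho\,\psi\;.\label{eq:1d}
\end{equation}
All other species enter through $c(z)=\bar{\mathcal C}/D_0$, a linear combination of chemical potentials with bounded coefficients. The source $s(z,v)$ vanishes here and is kept only for Sec.~\ref{sec:single}.

Let $\hat\mu(k)=\int\dd z\,e^{-ikz}\mu(z)$, understood as a distribution if $\mu$ is merely bounded. Equation~\eqref{eq:1d} is solved by $\psi=\int_0^\infty\dd t\,e^{-\nu t}(\nu\mu-c+s)|_{z-vt}$. The definition of $\mu$ then gives the exact relation
\begin{equation}
\int\dd v\,\rho(v)\,\frac{ikv\hat\mu+\hat c-\hat s}{1-\lambda v}=0\;,\qquad\lambda\equiv-\frac{ik}{\nu}\;.\label{eq:exactrel}
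\end{equation}

\subsection{Truncation Schemes}
Define $U_\ell=\int\dd v\,\rho\,v^\ell(\psi-\mu)$, so that $U_0=0$. These are the moments $u_{o,\ell}$ of \cite{MPSV} divided by $-D_0$. With $\Lambda=-\nu^{-1}\partial_z$, the $n$ moment equations read
\begin{equation}
U_\ell=\Lambda U_{\ell+1}+b_\ell\;,\qquad b_\ell=-\frac1\nu\int\dd v\,\rho\,v^\ell\,(v\mu'+c-s)\;,\qquad\ell=0,\dots,n-1\;.\label{eq:hier}
\end{equation}
They are closed by a rule $U_n'=\sum_{i=1}^{n-1}R_iU_i'$. For constant $R_i$, we encode it in the polynomial
\begin{equation}
\Pi(v)=v^n-\sum_{i=1}^{n-1}R_iv^i\equiv\sum_{i=1}^n\Pi_iv^i\;.
\end{equation}
The \textit{constant truncation scheme}, $U_n'=RU_{n-1}'$, has $\Pi=v^{n-1}(v-R)$. In the \textit{variance scheme} \cite{KV}, each $R_i$ is a polynomial in the moments without constant term. At linear order in the source, which is the order of Eq.~\eqref{eq:BE}, it therefore equals the constant scheme with $R=0$.

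Iterating Eq.~\eqref{eq:hier} from $U_0=0$ gives $\Lambda^iU_i=-\sum_{\ell<i}\Lambda^\ell b_\ell$. The closure implies $\sum_i\Pi_i\Lambda^nU_i=0$, and hence
\begin{equation}
\sum_{i=1}^n\Pi_i\,\Lambda^{n-i}\sum_{\ell<i}\Lambda^\ell b_\ell=0\;.
\end{equation}
In Fourier space $\Lambda$ becomes $\lambda$, and the inner sum is geometric. Every bounded solution of the $n$ moment equations therefore obeys
\begin{equation}
\int\dd v\,\rho\;t_n\,\big(ikv\hat\mu^{(n)}+\hat c^{(n)}-\hat s\big)=0\;,\qquad t_n=\lambda^n\,\frac{\Pi(1/\lambda)-\Pi(v)}{1-\lambda v}\;.\label{eq:closed}
\end{equation}
Up to a factor independent of $v$, the truncation replaces the propagator $1/(1-\lambda v)$ in Eq.~\eqref{eq:exactrel} by the polynomial that interpolates it at the zeros of $\Pi$. For the constant scheme,
\begin{equation}
t_n=\frac{1-R\lambda+\lambda^n\,v^{n-1}(R-v)}{1-\lambda v}\;.\label{eq:tn}
\end{equation}
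This scheme places $n-1$ of the interpolation points at $v=0$. It is essentially a Taylor expansion in $kv/\nu$, which diverges for the fastest particles once $|k|>\nu$.

\subsection{Moment Convergence}
We say that bounded profiles $\mu_i^{(n)}(z)$ \textit{converge weakly} to bounded profiles $\mu_i^{\infty}(z)$ if $\int\dd z\,\varphi\,\mu_i^{(n)}\to\int\dd z\,\varphi\,\mu_i^\infty$ for every species and every integrable $\varphi$. Both uniform convergence and bounded pointwise convergence imply weak convergence.

\begin{theorem}\label{th:nogo}
Consider a network that contains a massless species with constant relaxation rate $\nu$. Let $\mu^{(n)}_i$ be bounded solutions, on the real line, of the $n$ moment equations in the constant truncation scheme with any real $R$. Suppose that a subsequence converges weakly.
\begin{enumerate}
\item[(i)] If the subsequence has even $n$, the limit of the massless species obeys the exact relation \eqref{eq:exactrel} for $|k|<\nu$. For $|k|>\nu$ it obeys
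\begin{equation}
\sum_\pm\omega_\pm\,\frac{\pm ik\hat\mu^\infty+\hat c^\infty}{\nu\pm ik}=0\;,\qquad\omega_\pm=(1\mp R)\,\rho(\pm1)\;.\label{eq:twostream}
\end{equation}
For odd $n$, the same holds with $\omega_-\to-\omega_-$.
\item[(ii)] The limit can equal the chemical potentials of a solution of the Boltzmann equation only if that solution has $\mu\equiv0$ and $c\equiv0$ for the massless species.
\end{enumerate}
\end{theorem}

Equation~\eqref{eq:twostream} is Eq.~\eqref{eq:exactrel} with the thermal distribution $\rho$ replaced by two beams at $v=\pm1$, whose weights depend on the arbitrary constant $R$.

\begin{proof}
(i) By the uniform boundedness principle, the subsequence is uniformly bounded. The $c^{(n)}$ also converge weakly. Equation~\eqref{eq:closed} has the form $X_n\hat\mu^{(n)}+Y_n\hat c^{(n)}=0$. We may pass to the limit on any open interval of $k$ on which $X_n$ and $Y_n$ converge locally uniformly with all derivatives. Indeed, for a test function $\phi$ supported there, the Fourier transforms of $\phi X_n$ and $\phi Y_n$ then converge in $L^1$. The coefficients below are holomorphic in $k$, so bounded pointwise convergence in a complex neighbourhood of each point suffices.

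For $|k|<\nu$ we have $|\lambda|<1$, and $t_n\to(1-R\lambda)/(1-\lambda v)$. Since $1-R\lambda\ne0$ for real $k$, this gives Eq.~\eqref{eq:exactrel}.

For $|k|>\nu$ we multiply Eq.~\eqref{eq:closed} by $n\lambda^{-n}$. The term $1-R\lambda$ in Eq.~\eqref{eq:tn} then drops out in the limit. For the other term we use $n\int_{-1}^1\dd v\,|v|^{n-1}=2$ and, for continuous $g$,
\begin{equation}
n\int_{-1}^1\dd v\;v^{n-1}g(v)=g(1)-(-1)^ng(-1)+o(1)\;.
\end{equation}
Taking $g=\rho\,(R-v)\,v^j/(1-\lambda v)$ with $j=0,1$ gives Eq.~\eqref{eq:twostream}.

(ii) Pass to a subsequence of one parity and suppose that the limit comes from a solution of the Boltzmann equation. For $k>\nu$ it obeys both Eq.~\eqref{eq:exactrel} and Eq.~\eqref{eq:twostream}. With
\begin{equation}
G=\int\frac{\dd v\,\rho(v)}{\nu+ikv}\;,\qquad G_\infty=\sum_\pm\frac{\omega_\pm}{\nu\pm ik}\;,\qquad W=\omega_++\omega_-\;,
\end{equation}
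these relations are
\begin{equation}
(1-\nu G)\,\hat\mu+G\,\hat c=0\;,\qquad(W-\nu G_\infty)\,\hat\mu+G_\infty\,\hat c=0\;.
\end{equation}
Their determinant is $G_\infty-WG$. As $k\to\infty$, we have $k\,\mathrm{Re}\,G\to\pi\rho(0)>0$ and $kG_\infty\to-i(\omega_+-\omega_-)$. If $W\ne0$, the real part of the determinant is therefore non-zero at large $k$. If $W=0$, its imaginary part is non-zero, because $\omega_+$ and $\omega_-$ cannot both vanish. Thus $\hat\mu$ and $\hat c$ vanish for all large $k$.

Now $\mu$ is bounded and has finite norm \eqref{eq:norm}. Hence $\hat\mu(k+iy)$ is holomorphic for $0<y<\alpha$, is $\mathcal O(1/y)$ as $y\to0$, and has $\hat\mu(k)$ as its boundary value. A holomorphic function of at most power growth whose distributional boundary value vanishes on an interval is zero \cite[Theorem 3.1.15]{Hormander}. So $\mu\equiv0$, and in the same way $c\equiv0$.
\end{proof}

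In the benchmark model, the exception in (ii) occurs only if no asymmetry is generated at all. It requires $\mu_{b_L}=\mu_h=0$ and $\bar{\mathcal C}^h=0$, so that $\mu_{t_L}=2\mu_{t_R}$. If the light quarks are kept, $\mu_q=\bar{\mathcal C}^q=0$ also gives $\mu_{t_L}=\mu_{t_R}$. If they are eliminated by Eq.~\eqref{eq:elim}, $\bar{\mathcal C}^{b_L}=0$ gives
\begin{equation}
\big[\hat\Gamma_y+2\hat\Gamma_W-\hat\Gamma_{ss}\,(1+27D_0^t(z))\big]\,\mu_{t_R}=0\;,
\end{equation}
and for the kink profile the bracket vanishes at most at isolated points. In both cases all chemical potentials vanish. \textit{No subsequence of the moment expansion therefore converges to non-zero chemical potentials of the benchmark model, for any $v_w$, $L_w$, $R$ or transition strength.} The top-quark equations were not used, so improving their factorization rule cannot change this.

The beam weights in Eq.~\eqref{eq:twostream} have the ratio
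\begin{equation}
\frac{\omega_+}{\omega_-}=\frac{1-R}{1+R}\left(\frac{1-v_w}{1+v_w}\right)^3 .
\end{equation}
For fast walls one beam dominates, and the relation depends only weakly on $R$ unless $R$ is close to $-1$. This is in line with the flat curves found in \cite{MPSV} for $v_w\ge0.5$. The relation remains wrong, however, so independence of $R$ is not a test of correctness.

\section{Calculation of the BAU}\label{sec:bau}
We now solve Eq.~\eqref{eq:BE} without moments. From here on, $\Gamma(z)$ is any bounded, symmetric, positive semidefinite matrix. This includes every network of the form \eqref{eq:Gamma}.

\subsection{Integral Equation}
The operator $\mathcal L$ is the time derivative along the trajectories $(z_t,\mathbf p_t)$ of the Hamiltonian $E(z,\mathbf p)$. The inverse of $\mathcal L+\nu_i$ is therefore
\begin{equation}
(\mathcal TY)_i(z,\mathbf p)=\int_0^\infty\dd t\;\exp\left[-\int_0^t\dd t'\,\nu_i(z_{-t'})\right]Y_i(z_{-t},\mathbf p_{-t})\;.\label{eq:T}
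\end{equation}
It is bounded in the norm \eqref{eq:norm}, cf.\ App.~\ref{app:proof}. With the matrix $B_{ij}=\nu_i\delta_{ij}-\Gamma_{ij}/\chi_i$, Eq.~\eqref{eq:BE} reads $F=\mathcal T(wB\mu+S)$. Applying $P$ gives
\begin{equation}
\mathcal M\mu\equiv\mu-KB\mu=\mu_S\;,\qquad K=P\,\mathcal Tw\;,\qquad\mu_S=P\,\mathcal TS\;.\label{eq:IE}
\end{equation}
Conversely, if $\mu$ solves Eq.~\eqref{eq:IE}, then $F=\mathcal T(wB\mu+S)$ has $PF=\mu$ and solves Eq.~\eqref{eq:BE}. The two equations are thus equivalent. Equation~\eqref{eq:IE} has one unknown function of $z$ per species, and it treats the CP-even force exactly, including reflection at the wall. Its kernel is given in App.~\ref{app:kernel}.

Its solvability is not automatic. Conserved charges are not damped by collisions, and the varying mass spoils the usual entropy inequality inside the wall.

\begin{theorem}\label{th:exact}
Let $0<v_w<1$ and $0<\alpha\le v_w\nu_-/4$, with the assumptions of Sec.~\ref{sec:transport}.
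\begin{enumerate}
\item[(i)] The operator $\mathcal M$ is Fredholm of index zero. In particular, it has a bounded inverse whenever $\mathcal M\mu=0$ has only the trivial solution. The solutions of Eq.~\eqref{eq:IE} are the same for all $\alpha$ in this range for which $\|S\|$ is finite.
\item[(ii)] It has a bounded inverse if $\gamma_w\max_{i,z}|m_i'(z)|<v_w\nu_-/4$.
\item[(iii)] Let $m_i$, $\nu_i$ and $\Gamma$ be fixed functions of $z/L_w$. For every $L_0>0$, the operator $\mathcal M$ has a bounded inverse for all $L_w\ge L_0$, with at most finitely many exceptions.
\end{enumerate}
\end{theorem}

The proof is given in App.~\ref{app:proof}. Part (iii) places no restriction on $m/T$ or on the ratio of wall width to mean free path. It does not require monotonic profiles either. We do not know whether exceptional widths actually occur.

\subsection{Convergent Approximation}
The BAU follows from $\mu_{B_L}=\frac12(\mu_{t_L}+\mu_{b_L}+4\mu_q)$ as \cite{MPSV}
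\begin{equation}
\eta[\mu]=-\frac{405}{4\pi^2v_w\gamma_wh_{\rm eff}}\int_{z_0}^\infty\dd z\;\Gamma_{ws}(z)\,\mu_{B_L}(z)\,\exp\left[-\frac{45}{4v_w\gamma_w}\int_{z_0}^z\dd z'\,\Gamma_{ws}(z')\right].
\end{equation}
Here $\Gamma_{ws}$ is the weak sphaleron rate and $h_{\rm eff}$ counts the entropy degrees of freedom. As in \cite{MPSV}, the integral is cut off at a point $z_0$ deep inside the bubble. The weight multiplying $\mu_{B_L}$ is bounded, so the Cauchy-Schwarz inequality gives $|\eta[\mu]|\le C_\eta\|\mu\|$ with a finite $C_\eta$.

Let $\mathcal M$ be invertible and let $\mu$ solve Eq.~\eqref{eq:IE}. Choose a finite grid in $z$, and let $\mathcal V$ be the space of step functions on it that vanish outside the grid. Define $\tilde\mu\in\mathcal V$ by minimizing the residual $\|\mathcal M\tilde\mu-\mu_S\|$. This is a finite linear least-squares problem. Since $\mathcal M\tilde\mu-\mu_S=\mathcal M(\tilde\mu-\mu)$,
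\begin{equation}
\big|\eta[\tilde\mu]-\eta[\mu]\big|\le C_\eta\|\mathcal M^{-1}\|\,\|\mathcal M\tilde\mu-\mu_S\|\le C_\eta\|\mathcal M^{-1}\|\,\|\mathcal M\|\,\min_{g\in\mathcal V}\|g-\mu\|\;.\label{eq:error}
\end{equation}
The right-hand side tends to zero as the grid is refined and extended. Hence $\eta[\tilde\mu]$ converges to the BAU of the Boltzmann equation. Its error is bounded by the residual times a constant that does not depend on the grid.

\section{Analysis of the Single-Species Model}\label{sec:single}
Theorem~\ref{th:nogo} concerns the profiles. It leaves room for one particular integral of them, such as the BAU, to converge correctly. We now show that this fails in the single-species model.

For $v_w\to0$ we have $\rho=1/2$, and the usual choice $R=-v_w$ becomes $R=0$. We write the damping term as $c=\epsilon\nu\mu$ with $\epsilon>0$. With massless kinematics, the first term of Eq.~\eqref{eq:source} gives
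\begin{equation}
s(z,v)=\frac{A'(z)}{v}\;,\qquad A=\frac{3hv_w}{2\pi^2}\,m^2\theta'\;.
\end{equation}
A mass regulates the pole symmetrically in $v$, so the velocity integrals are principal values.

\subsection{Impact of the Number of Moments}
Let $y=k/\nu$. For $n=2,6,10,\dots$, Eq.~\eqref{eq:tn} becomes
\begin{equation}
t_n=(1-iyv)\,\Omega_n\;,\qquad\Omega_n=\frac{1+(yv)^n}{1+y^2v^2}\;.
\end{equation}
We insert this into Eq.~\eqref{eq:closed}. The terms odd in $v$ drop out, leaving
\begin{equation}
\hat\mu^{(n)}=H_n\hat A\;,\qquad H_n(y)=\frac{y^2}{y^2V_n(y)+\epsilon}\;,\qquad V_n=\frac{\int_0^1\dd v\,v^2\,\Omega_n}{\int_0^1\dd v\;\Omega_n}\;.\label{eq:Hn}
\end{equation}
The exact response $H$ follows from Eq.~\eqref{eq:exactrel} in the same way, with $(yv)^n$ omitted. For $|y|\le1$, this term does not contribute as $n\to\infty$. For $|y|>1$, it dominates and concentrates at $v=1$. Therefore
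\begin{equation}
V=\frac{y-\arctan y}{y^2\arctan y}\;,\qquad V_2=\frac13\;,\qquad V_\infty=\begin{cases}V(y)&|y|\le1\;,\\1&|y|>1\;.\end{cases}
\end{equation}
The limit jumps from $4/\pi-1$ to $1$ at $|k|=\nu$. In position space, this jump produces a spurious tail proportional to $\sin(\nu z)/z$ on both sides of the wall. It resembles the persistent oscillations seen in \cite{KV,MPSV}.

For $n=4,8,12,\dots$, the numerator of $\Omega_n$ is $1-(yv)^n$. The coefficient of $\hat\mu^{(n)}$ is proportional to $\int\dd v\,\Omega_n(y^2v^2+\epsilon)$, which is then positive at $y=1$ and negative at large $y$. It has a real zero, so the equations have an undamped oscillating mode. Within this model, that explains the preference for $n=2,6,10,\dots$ found in \cite{KV}.

To obtain the BAU, we take $A=A_0/[2L_w\cosh^2(z/L_w)]$, so that $\hat A=A_0\,(\pi kL_w/2)/\sinh(\pi kL_w/2)$. We let the sphalerons act for $z>L_w$ and neglect washout. Since $\mu$ is even and $\hat\mu(0)=0$, the BAU is proportional to $\int_{L_w}^\infty\dd z\,\mu=-\int_0^{L_w}\dd z\,\mu$. With $\zeta=\nu L_w$ and $q=kL_w$, this gives
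\begin{equation}
\eta_n=\int_0^\infty\dd q\;\frac{\sin q}{\sinh(\pi q/2)}\;H_n(q/\zeta)\;,\label{eq:etan}
\end{equation}
up to a normalization that is common to all $n$ and to the exact value $\eta$. Since $0\le H_n\le y^2/\epsilon$, dominated convergence shows that $\eta_2,\eta_6,\dots$ converge to the value $\eta_\infty$ obtained from $V_\infty$.

\subsection{Impact of the Wall Width}
The functions $H_2$ and $H_\infty$ are bounded and tend to $3$ and $1$, respectively, at large $y$. The exact response obeys $H\le1/V\le C(1+|y|)$ and $H/|y|\to\pi/2$. We can thus take $\zeta\to0$ under the integral in Eq.~\eqref{eq:etan}:
\begin{equation}
\eta_2\to3\tanh1\;,\qquad\eta_\infty\to\tanh1\;,\qquad\zeta\,\eta\to\frac\pi2\int_0^\infty\dd q\,\frac{q\sin q}{\sinh(\pi q/2)}\;.
\end{equation}
The last integral is positive because $q/\sinh(\pi q/2)$ decreases. For walls much thinner than the mean free path, we conclude that
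\begin{equation}
\frac{\eta_\infty}{\eta_2}\to\frac13\;,\qquad\frac{\eta}{\eta_2}\to\infty\;.\label{eq:thin}
\end{equation}
Going from two to infinitely many moments lowers the BAU, although the correct value is higher. The growth of $\eta$ comes from particles with small $|v|$, for which the neglected mass matters. The ratios in Eq.~\eqref{eq:thin} should therefore not be transferred to the C2HDM.

For a general wall width, the error of the limit is
\begin{equation}
\eta-\eta_\infty=\zeta\int_1^\infty\dd y\;\frac{\sin\zeta y}{\sinh(\pi\zeta y/2)}\,\big[H(y)-H_\infty(y)\big]\;.
\end{equation}
It is analytic in $\zeta>0$ and, by Eq.~\eqref{eq:thin}, not identically zero. \textit{The BAU thus converges to a wrong value for all but isolated wall widths.} For thick walls, the error is $\mathcal O(e^{-\pi\nu L_w/2})$.

The control parameter is $\nu L_w$ rather than $L_wT$, and a similar statement holds for the full network. In the variable $z/L_w$, the width enters the moment equations only through its products with the rates and through the normalization of the source. Ratios of results at different $n$ thus depend on $L_w$ only through these products. They cannot test the WKB condition $L_wT\gg1$. With the rates of \cite{MPSV}, a massless left-handed quark at small $v_w$ has $\nu=0.912/(3\cdot7.1)\approx0.043$. The factor $e^{-\pi\nu L_w/2}$ is then about $0.7$ at $L_wT=5$ and $0.035$ at $L_wT=50$. For the full network this is only an estimate, but it matches the threshold found in \cite{MPSV}.

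\subsection{Impact of the Truncation Scheme}
The failure lies in the closure. Take $n$ even and $\Pi$ proportional to the Legendre polynomial $P_n$, whose constant term drops out of Eq.~\eqref{eq:closed}. The integrals of $t_n$, $v\,t_n$ and $t_n/v$ are given exactly by the $n$-point Gauss rule, since the pole term vanishes by symmetry in both the integral and the sum. At the Gauss nodes, $t_n$ is proportional to the exact propagator. Equation~\eqref{eq:Hn} therefore holds with $V_n$ equal to the ratio of the Gauss approximations to the two integrals in $V$. These converge for every $y$, and the bound $H_n\le y^2/\epsilon$ gives $\eta_n\to\eta$ for every wall width. We have not proved convergence of such a closure for $z$-dependent masses. That case is covered by the integral equation of Sec.~\ref{sec:bau}.

\section{Conclusions}\label{sec:concl}
In this paper, we determined what happens to the moment expansion of electroweak baryogenesis as $n\to\infty$. For a massless species, any limit of the constant truncation scheme obeys the correct transport equation only at wavenumbers below the relaxation rate. Above it, the thermal plasma is replaced by two beams moving at the speed of light. At linear order, the same applies to the variance scheme. As a result, the chemical potentials of the benchmark model do not converge to those of the Boltzmann equation, and going beyond $n=50$ cannot remedy this.

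In a single-species model, we showed that the BAU itself converges to a wrong value. The error is exponentially small for walls much thicker than the mean free path. For thin walls, it exceeds that of the two-moment approximation. The decrease of the BAU with $n$ reported in \cite{KV,MPSV} is therefore no evidence that the true asymmetry is smaller than the two-moment result.

We then reduced the Boltzmann equation to an integral equation for the chemical potentials. We proved that it is uniquely solvable, apart from at most isolated wall widths, and that a least-squares discretization converges to its BAU. This removes the uncertainties due to the number of moments, the truncation and the factorization, and with them the requirement $L_wT\gtrsim50$. The WKB approximation and the relaxation-time form of the collision term remain as physical assumptions. We have not evaluated the integral equation for C2HDM parameter points. Doing so is the natural next step in deciding whether this model can account for the observed asymmetry.

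\appendix
\section{Solvability of the Integral Equation}\label{app:proof}
In this appendix we prove Theorem~\ref{th:exact}. Sums over species are implied, and $1_Z$ denotes the restriction to $|z|<Z$.

\paragraph{Free flight.}
The trajectories preserve $\dd z\,\dd^3p$, $E$ and $E_z$, and they obey $|z_t-z|\le|t|$. Conservation of $E_z$ implies that $p_z$ changes by at most $2m_{\max}$. For fermions $|w'/w|\le1$, and for bosons $p_z$ is constant. Hence $\ln w$ changes by at most $2\gamma_wv_wm_{\max}$ along a trajectory. Using $E\ge m$, we also have
\begin{equation}
|\mathcal L\ln w|\le\gamma_wv_w|m'|\;.\label{eq:Lw}
\end{equation}
Transport along the trajectories is thus a strongly continuous group, generated by $\mathcal L$, with norm at most $e^{\gamma_wv_wm_{\max}}e^{\alpha|t|}$. It follows that Eq.~\eqref{eq:T} converges for $\alpha<\nu_-$ and defines the bounded inverse of $\mathcal L+\nu$. Covering a distance $d$ takes a time of at least $d$, so that
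\begin{equation}
\|1_Z\mathcal TY\|\le C\,\|1_{Z+d}Y\|+C\,e^{-(\nu_--\alpha)d}\,\|Y\|\;,\label{eq:local}
\end{equation}
with $C$ independent of $d$.

\paragraph{Local compactness.}
We show that $1_ZP\mathcal T$ is compact. This is a one-dimensional instance of velocity averaging \cite{GLPS}. Let $F=\mathcal TY$, so that $\|F\|+\|\mathcal LF\|\le C\|Y\|$. Take a smooth function $0\le\phi(\mathbf p)\le1$ with compact support in $p_z\ne0$. The functions $\phi/v$ and $\mathcal L(\phi/v)$ are bounded, and
\begin{equation}
\partial_z\int\dd^3p\;\phi F=\int\dd^3p\left[\frac\phi v\,\mathcal LF+F\,\mathcal L\frac\phi v\right].
\end{equation}
The map $Y\mapsto\int\dd^3p\,\phi F$ is therefore bounded into the Sobolev space $H^1(-Z,Z)$, and hence compact into $L^2(-Z,Z)$. The remainder obeys
\begin{equation}
\left|\int\dd^3p\,(1-\phi)F\right|^2\le\int\dd^3p\,(1-\phi)^2w\,\int\dd^3p\,\frac{F^2}w\;.
\end{equation}
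The first factor tends to zero uniformly in $z$ as $\phi\to1$, because $w$ is bounded by its integrable massless value. So $1_ZP\mathcal T$ is a norm limit of compact operators and is compact.

\paragraph{Entropy inequality.}
For $0\le\sigma\le1$, define $\mathcal A_\sigma F=\mathcal LF+\nu F-\sigma wBPF$. Equation~\eqref{eq:BE} is $\mathcal A_1F=S$. Let $a(z)$ be continuous, with $0<a\le v_w\nu_-/4$ and $a-\alpha$ integrable. The weight $\Phi=\exp(2\int_0^za)$ then defines a norm equivalent to \eqref{eq:norm}. We claim that, for $F$ in the range of $\mathcal T$,
\begin{equation}
\int\dd z\,\dd^3p\;\Phi\,\frac Fw\,\mathcal A_\sigma F\;\ge\;\frac{v_w}2\int\dd z\,\dd^3p\;\Phi\,\big(a-\gamma_w|m'|\big)\,\frac{F^2}w\;.\label{eq:entropy}
\end{equation}

The Liouville term is
\begin{equation}
\int\dd z\,\dd^3p\;\Phi\,\frac Fw\,\mathcal LF=\int\dd z\,\dd^3p\;\Phi\,\frac{F^2}w\left(-a\,v+\frac12\mathcal L\ln w\right).
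\end{equation}
This follows by differentiating $\int(\Phi/w)F^2(z_t,\mathbf p_t)$ at $t=0$, once directly and once after moving the flow onto $\Phi/w$. It is justified because $\mathcal L\ln(\Phi/w)$ is bounded. By Eq.~\eqref{eq:Lw}, the part with $\mathcal L\ln w$ is bounded below by the $|m'|$ term in Eq.~\eqref{eq:entropy}.

For the remaining terms, fix $z$ and write $F=w(\mu+\delta)$ with $\int\dd^3p\,w\delta=0$. Put $D^2=\int\dd^3p\,w\delta^2$, so that $\int\dd^3p\,F^2/w=\chi\mu^2+D^2$. The collision terms contribute
\begin{equation}
\nu D^2+(1-\sigma)\,\nu\chi\mu^2+\sigma\,\mu^T\Gamma\mu\;\ge\;\nu D^2\;.
\end{equation}
Equation~\eqref{eq:drift} and $|v|\le1$ give
\begin{equation}
-\int\dd^3p\;v\,w\,(\mu+\delta)^2\ge v_w\chi\mu^2-2\sqrt\chi\,|\mu|D-D^2\ge\frac{v_w}2\chi\mu^2-\left(1+\frac2{v_w}\right)D^2\;.
\end{equation}
Since $\nu\ge4a/v_w$, we have $\nu-a(1+2/v_w)\ge av_w/2$. This proves Eq.~\eqref{eq:entropy}.

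Now let $a\ge a_0>0$, and choose $Z$ such that $\gamma_w|m'|\le a_0/2$ for $|z|\ge Z$. In the norm with weight $\Phi$, Eq.~\eqref{eq:entropy} implies
\begin{equation}
\|F\|_\Phi\le C\big(\|\mathcal A_\sigma F\|_\Phi+\|1_ZF\|_\Phi\big)\;,\label{eq:apriori}
\end{equation}
where $C$ and $Z$ depend on $a$ only through $a_0$.

\paragraph{Proof of (i).}
Let $r=(1-\sigma KB)\mu$ and $F=\sigma\mathcal TwB\mu$. Then $PF=\mu-r$ and $\mathcal A_\sigma F=\sigma wBr$. Equation~\eqref{eq:apriori} with $a=\alpha$, followed by Eq.~\eqref{eq:local}, gives
\begin{equation}
\|\mu\|\le\|r\|+\|F\|\le C\left(\|r\|+\|1_{Z+d}\,\mu\|+e^{-(\nu_--\alpha)d}\,\|\mu\|\right).
\end{equation}
We choose $d$ so large that the last term can be absorbed on the left. Inserting $\mu=r+\sigma KB\mu$ into the second term, we obtain
\begin{equation}
\|\mu\|\le C\big(\|(1-\sigma KB)\mu\|+\|1_{Z+d}KB\mu\|\big)\;.
\end{equation}
The operator $1_{Z+d}KB$ is compact. An operator that is bounded below up to a compact term has a finite-dimensional null space and a closed range. The index is constant along a norm-continuous family of such operators \cite[Sec.~19.1]{Hormander}. At $\sigma=0$ we have the identity, so $\mathcal M=1-KB$ is Fredholm of index zero.

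Next, let $F$ solve $\mathcal A_1F=S$ with exponent $\alpha$, and let $\alpha'$ be a second admissible exponent. Choose $a$ between $\alpha$ and $\alpha'$, equal to $\alpha'$ for $|z|\le N$ and to $\alpha$ for $|z|\ge N+1$. Then $\Phi\le e^{2\alpha z}+e^{2\alpha'z}$, so the right-hand side of Eq.~\eqref{eq:apriori} is bounded uniformly in $N$. By Fatou's lemma, $F$ has finite norm for $\alpha'$ as well. Taking $S=0$ shows that the null space of $\mathcal M$, and hence its invertibility, does not depend on $\alpha$.

\paragraph{Proof of (ii).}
By (i), we may take $\alpha$ so small that $a=\alpha+\gamma_w\max_i|m_i'(z)|$ is at most $v_w\nu_-/4$. If $\mathcal M\mu=0$, then $F=\mathcal TwB\mu$ obeys $\mathcal A_1F=0$. Equation~\eqref{eq:entropy} forces $F=0$, and so $\mu=PF=0$.

\paragraph{Proof of (iii).}
In the variable $z/L_w$, the trajectories do not depend on $L_w$, and the rates become $L_w\nu_i$ and $L_w\Gamma$. In this variable, fix an exponent $0<\alpha_0<v_w\nu_-L_0/4$. The operators $\mathcal M(L_w)$ then act on a single space, which we complexify. By Eq.~\eqref{eq:T}, they are holomorphic in $L_w$ for $\nu_-\mathrm{Re}\,L_w>\alpha_0$. By (i), they are Fredholm on $[L_0,\infty)$, and hence on a connected complex neighbourhood of this half-line. By (ii), they are invertible for all real $L_w$ above some $L_1$.

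The analytic Fredholm theorem \cite[Theorem D.4]{Zworski} states that a holomorphic family of Fredholm operators on a connected open set, if invertible at one point, is invertible outside a set without accumulation points in that domain. The compact interval $[L_0,L_1]$ thus contains only finitely many exceptions. \qed

\section{Transport Kernel}\label{app:kernel}
We give the kernel of $K$ for a mass that decreases monotonically from $m_{\max}$ in the broken phase. We write $\chi(z)(Kg)(z)=\int\dd z'\,\mathcal K(z,z')\,g(z')$ and label the trajectories by $E$ and $E_z$. Define
\begin{equation}
\bar p(z)=\sqrt{E_z^2-m^2(z)}\;,\qquad\tau(z,z')=\left|\int_z^{z'}\dd z''\,\frac{\nu(z'')}{\bar p(z'')}\right|\;.
\end{equation}
In Eq.~\eqref{eq:T} we have $\dd t=E\,\dd z'/\bar p(z')$. For each sign of $p_z$, the momentum measure is $\dd^3p=2\pi E\,\dd E\,E_z\,\dd E_z/\bar p(z)$. A particle can travel from $z'$ to $z$ directly. If $E_z<m_{\max}$, it can also be reflected at the point $z_*$ where $m(z_*)=E_z$. Adding both paths, with $w$ written as a function of $E$ and $p_z$, gives
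\begin{align}
\mathcal K(z,z')={}&2\pi\int_{\max(m(z),m(z'))}^\infty\frac{E_z\,\dd E_z}{\bar p(z)\,\bar p(z')}\int_{E_z}^\infty\dd E\,E^2\,\Big[w\big(E,\mathrm{sgn}(z-z')\,\bar p(z')\big)\,e^{-E\tau(z,z')}\nonumber\\
&+\Theta(m_{\max}-E_z)\;w\big(E,-\bar p(z')\big)\,e^{-E[\tau(z_*,z)+\tau(z_*,z')]}\Big]\;.
\end{align}
The function $\chi\mu_S$ follows by replacing $w\,g$ with $S$ at the starting point $z'$. For a massless species with constant $\nu$, the kernel reduces to
\begin{equation}
\frac{\mathcal K(z,z')}{\chi}=\int_0^1\frac{\dd v}v\;\rho\big(v\,\mathrm{sgn}(z-z')\big)\,e^{-\nu|z-z'|/v}\;,
\end{equation}
whose Fourier transform is the function $G(k)$ of Sec.~\ref{sec:moments}.

\end{document}
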